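\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\ $\lozenge$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\CG}{\C\Gamma}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FM}{\mathfrak{M}^\tau_\Gamma}
\newcommand{\bB}{\bar B}
\newcommand{\tN}{\widetilde N}
\newcommand{\gt}{\otimes_{\Gamma}}
\newcommand{\triv}{\mathsf{triv}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
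\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\centerline{\Large\bf Quiver varieties and filtered modules}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\G\subset SL_2(\C)$ be a finite group, and let $B^\tau$ be the deformation
of $\C[x,y]\#\G$ defined by Crawley-Boevey and Holland. Baranovsky, Ginzburg and
Kuznetsov proved that, for generic $\tau$, the projective $B^\tau$-modules of
rank one are parametrised by Nakajima quiver varieties. We give a short proof of
this theorem, for every $\G$, by linear algebra. A filtered module $N$ is enlarged
by a finite dimensional space, which carries the quiver data. The enlargement is
found by continuing the sequence of quotients $N/N_n$ from large $n$ down to
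$n=-2$, one kernel at a time. The same construction yields the description of
framed torsion free sheaves on the noncommutative $\PP^2$, in any rank and for
any $\tau$.
\end{abstract}

\centerline{\bf Table of Contents}
\smallskip
\begin{center}\small
\begin{tabular}{ll}
1. & Introduction\\
2. & Filtered modules\\
3. & Envelopes and quiver varieties\\
4. & Proof of the Crawley-Boevey and Holland conjecture\\
5. & Torsion free sheaves on $\PP^2_\G$\\
6. & Appendix: Two computations with characters
\end{tabular}
\end{center}

\section{Introduction}

\subsection{The algebra $B^\tau$}
Let $L$ be a complex vector space with basis $x,y$, let $\G\subset SL(L)$ be a
finite group, and let $\tau$ be a central element of $\CG$. Write
$F=\C\langle x,y\rangle\#\G$, so that $gu=g(u)g$ for $g\in\G$ and $u\in L$. The
element
$$\rho=yx-xy-\tau\in F$$
commutes with $\G$. The algebra studied in \cite{CBH} is $B=B^\tau=F/F\rho F$.
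Put $S=\C[x,y]$ and $\bB=S\#\G$. Modules are right modules unless stated
otherwise, and $\gt$ means $\otimes_{\CG}$. For a $\G$-module $U$ we regard
$U\otimes S=U\gt\bB$ as a $\bB$-module.

We view the representation ring $K(\G)$ as the ring of virtual characters, with
its usual inner product, and we put
$$\Delta=2[\triv]-[L].$$
Multiplication by $\Delta$ is the Cartan operator of the McKay graph of $\G$. The
{\em roots} of this affine graph are the nonzero $\alpha\in K(\G)$ with
$\langle\Delta\alpha,\alpha\rangle\le2$; see \cite[Proposition 5.10]{K}. One
calls $\tau$ {\em generic} if $\alpha(\tau)\ne0$ for every root $\alpha$. For
$\G=\{1\}$ this means $\tau\neq0$.

By \cite[\S6]{Q}, the functor $U\mapsto U\gt B$ identifies $K(\G)$ with the
Grothendieck group of finitely generated projective $B$-modules. Such a module
$N$ therefore has a class $[N]\in K(\G)$ and a {\em rank}, $\dim[N]$.

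\subsection{Quiver varieties}
Let $V$ and $W$ be finite dimensional $\G$-modules. Since $L\cong L^*$, an element
${\bf B}\in\Hom_\G(V,V\otimes L)$ amounts to an $F$-module structure on $V$
extending the action of $\G$, and $[{\bf B},{\bf B}]$ is then the action of
$yx-xy$. The moment map equation $[{\bf B},{\bf B}]+IJ=\tau$ and the stability
condition of \cite{BGK} take the following form.

\begin{definition}
A {\em quiver datum} is a finite dimensional $F$-module $V$ with $\G$-maps
$I:W\to V$ and $J:V\to W$, such that $I(W)$ generates $V$ over $F$ and
\begin{equation}\label{moment}
v\rho+IJ(v)=0\qquad\text{for all }v\in V.
\end{equation}
The points of the {\em quiver variety} $\FM(V,W)$ are the quiver data on a given
$\G$-module $V$, taken up to $\G$-automorphisms of $V$.
\end{definition}

The varieties that occur in rank one are singled out by the next statement,
which is a form of \cite[Proposition 1.3.11]{BGK}. We prove it in \S6.

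\begin{proposition}\label{classes}
Every $R\in K(\G)$ with $\dim R=1$ can be written as $R=[W]-\Delta[V]$, where
$V,W$ are $\G$-modules, $\dim W=1$, and $V$ contains no copy of $\CG$. The pairs
of $\G$-modules $(V',W')$ with $R=[W']-\Delta[V']$ are then, up to isomorphism,
exactly the pairs $(V\oplus\CG^{\oplus k},W)$ with $k\ge0$.
\end{proposition}

Our aim is a simple proof of the theorem below, which contains the conjecture of
Crawley-Boevey and Holland.

\begin{theorem}[{\cite[Theorem 1.3.12]{BGK}}]\label{main}
Let $\tau$ be generic, and let $R,V,W$ be as in Proposition \ref{classes}. There
is a natural bijection
$$
\bigsqcup_{k\ge0}\FM(V\oplus\CG^{\oplus k},W)\;\simeq\;
\left\{\begin{array}{c}
\text{finitely generated projective $B$-modules}\\
\text{of class $R$, up to isomorphism}
\end{array}\right\}.
$$
\end{theorem}

\subsection{Framed modules}
A {\em filtration} on an $F$-module $N$ is an increasing sequence of
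$\G$-submodules $N_n$, $n\in\mathbb Z$, with union $N$, such that
$N_nL\subset N_{n+1}$ and $N_n=0$ for $n\ll0$. If $N$ is a $B$-module, then
$\gr N$ is a graded $\bB$-module.

\begin{definition}
A {\em framed module of type $(V,W)$} is a filtered $B$-module $N$ with an
embedding of graded $\bB$-modules $\gr N\hookrightarrow W\otimes S$, the
{\em framing}, whose cokernel is isomorphic to $V$ as a $\G$-module.
Isomorphisms of framed modules are required to respect filtrations and framings.
\end{definition}

\begin{theorem}\label{framed}
For all $\tau$, $V$ and $W$, the points of $\FM(V,W)$ are in natural bijection
with the isomorphism classes of framed modules of type $(V,W)$.
\end{theorem}

To prove this, we show that a framed module $N$ lies in a unique filtered
$F$-module $M$ with $\gr M=W\otimes S$ and $M\rho\subset M_0=W$. The quiver datum
is $V=M/N$, with $I$ induced by $W\subset M$ and $J$ induced by $-\rho$. Whatever
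$M$ may be, its quotients $M/M_n$ are known for large $n$, since they equal
$N/N_n$. Lemma \ref{step} recovers each quotient from the next two, as the space
of solutions of three linear equations. After finitely many steps we reach $M$
itself.

Theorem \ref{main} follows because a projective module of rank one can be framed
in just one way, up to isomorphism (\S4). Apart from the facts recalled in \S1.1
in order to state the theorem, the proof uses only elementary properties of
$\C[x,y]$. In \S5 we translate Theorem \ref{framed} into the other principal
result of \cite{BGK}; the definitions are recalled there.

\begin{corollary}\label{sheaves}
For all $\tau$, $V$ and $W$, the points of $\FM(V,W)$ are in natural bijection
with the isomorphism classes of $W$-framed torsion free sheaves $E$ on
$\PP^2_\G$ such that $H^1(E(-1))\cong V$.
\end{corollary}

For $\G=\{1\}$, Theorem \ref{main} is the classification of right ideals of the
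Weyl algebra by Calogero--Moser spaces, due to Berest and Wilson \cite{BW1}. The
proof in \cite{BGK}, like the approach of \cite{BW2} and of Van den Bergh's
appendix to it, goes through noncommutative projective geometry, following
\cite{LB} and \cite{KKO}. It uses Serre duality, the Beilinson spectral sequence
and monads. None of these is needed here.

The work closest to ours is that of Berest and Chalykh \cite{BC} for $\G=\{1\}$,
and of Eshmatov \cite{E} for cyclic $\G$. The module $M$ is the degree zero term
of their $A_\infty$-envelopes and DG-models, and it reappears in \cite{BCE} as an
analogue of a Verma module. We take from these papers the idea of using $M$, its
presentation in \S3.1, and the word `envelope'. Their constructions single out the
subalgebras $\C[x]$ and $\C[y]$, which can be $\G$-stable only when $\G$ is
cyclic. The embedding of $\gr N$ and the computation of $[N]$ in \S4 are as in
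\cite[\S3]{E}, and Proposition \ref{unique} is a filtered version of the
injectivity argument of \cite[\S5]{BGK}. The last move of \S3.2, inverting $z$
between degrees $-2$ and $-1$, imitates the use of $H^1(E(-2))\cong H^1(E(-1))$
in \cite{KKO,BW2,BGK}. The ingredient that we have not seen elsewhere is the
construction of $M$ by descent through its quotients. It gives existence and
uniqueness together, for all groups and all ranks.

\section{Filtered modules}

Let $\phi:N\to N'$ be a map of filtered modules. Induction on the degree shows
the following. If $\gr\phi$ is injective, then $\phi^{-1}(N'_n)=N_n$ for all $n$,
and so $\phi$ is injective. If $\gr\phi$ is surjective, then $\phi(N_n)=N'_n$ for
all $n$, and $\gr\Ker\phi=\Ker\gr\phi$.

The Koszul complex of $S$ gives, for every $n\ge-1$, an exact sequence
\begin{equation}\label{koszul}
0\to W\otimes S_n\xrightarrow{\ s\mapsto(sx,\,sy)\ }(W\otimes S_{n+1})^{\oplus2}
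\xrightarrow{\ (a,b)\mapsto bx-ay\ }W\otimes S_{n+2}\to0 .
\end{equation}

Filter $B$ by degree in $x,y$. Then $\gr B=\bB$. This is well known \cite{CBH},
and it is also the case $V=0$, $W=\CG$ of Lemma \ref{pbw} below.

\begin{lemma}\label{res}
Let $N$ be a filtered $B$-module such that $\gr N$ is finitely generated and
torsion free over $S$.

{\rm(1)} There are finite dimensional graded $\G$-modules $U_0,U_1$ and an exact
sequence of filtered modules $0\to P_1\to P_0\to N\to0$, with $P_i=U_i\gt B$,
whose associated graded sequence is exact.

{\rm(2)} The space $\Ext^1_{\bB}(\gr N,\bB)$ is finite dimensional.
\end{lemma}

\begin{proof}
(1) Choose a finite dimensional graded $\G$-submodule $U_0$ generating $\gr N$,
and lift it equivariantly to $N$. The resulting map $P_0\to N$ is surjective on
$\gr$, so its kernel $N'$ has $\gr N'=\Ker(U_0\otimes S\to\gr N)$. As $\gr N$
embeds in a free $S$-module, it has projective dimension at most one. Hence
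$\gr N'$ is free over $S$, and $\gr N'=U_1\otimes S$ for any $\G$-stable graded
complement $U_1$ to $(\gr N')L$. Lifting $U_1$ gives $P_1\cong N'$.

(2) A finitely generated torsion free $S$-module is free at the primes of height
at most one, so $\Ext^1_S(\gr N,S)$ is finite dimensional. Now use
$\Ext^1_{\bB}(\gr N,\bB)=\Ext^1_S(\gr N,\bB)^\G$.
\end{proof}

\section{Envelopes and quiver varieties}

In this section $\tau$ is arbitrary and $W$ is fixed.

\begin{definition}
An {\em envelope} consists of a filtered $F$-module $M$, an identification
$\gr M=W\otimes S$ of graded $F$-modules, and a submodule $N\subset M$ of finite
codimension, such that
$$M\rho\subset M_0=W,\qquad N\rho=0 .$$
An isomorphism of envelopes is a filtered isomorphism $M\to M'$ that induces the
identity on $W\otimes S$ and maps $N$ onto $N'$.
\end{definition}

An envelope determines a quiver datum. Take $V=M/N$, let $I$ be the composite
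$W\subset M\to V$, and put $J(v+N)=-v\rho$ for $v\in M$. Equation (\ref{moment})
is immediate, and $I(W)$ generates $V$ because $W$ generates $\gr M$.

An envelope also determines a framed module, namely $N$ with the induced
filtration and the framing $\gr N\subset\gr M$. Its type is $(V,W)$, because
$\gr V\cong V$ as $\G$-modules.

Propositions \ref{datum} and \ref{hull} say that both assignments are bijective
on isomorphism classes. Together they prove Theorem \ref{framed}.

\subsection{From quiver data to an envelope}
Let $(V,I,J)$ be a quiver datum. Filter $T=W\gt F=W\otimes\C\langle x,y\rangle$
by degree, and let $p:T\to V$ be the $F$-linear surjection extending $I$. Put
$$r(t)=t\rho+Jp(t)\in T,\qquad \CR=r(T)\cdot\C\langle x,y\rangle,\qquad
M(V)=T/\CR .$$
The map $r:T\to T$ commutes with $\G$, so $\CR$ is an $F$-submodule. By
(\ref{moment}) we have $pr=0$. Therefore $p(\CR)=0$, and $r(t)=t\rho$ for
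$t\in\CR$.

\begin{lemma}\label{pbw}
For the quotient filtration one has $\gr M(V)=W\otimes S$.
\end{lemma}

\begin{proof}
Fix a basis of $W$. Then $T$ has a basis of {\em words} $wf$, where $w$ is a
basis vector and $f$ is a monomial in $x,y$. Call the words $wx^ay^b$
{\em normal}. By locating the first occurrence of $yx$, any other word is written
uniquely as $u\,yx\,f$ with $u$ normal. Order words by length, and then
lexicographically with $y>x$. Then $u\,yx\,f$ is the leading word of $r(u)f$. So
the normal words and the elements $r(u)f$, with $u$ normal, form a basis of $T$,
and those of degree at most $n$ form a basis of $T_n$.

Let $\CR'\subset\CR$ be the span of these elements $r(u)f$. It is stable under
$x$ and $y$. We show by induction on $n$ that $r(t)\in\CR'$ for every basis
element $t\in T_n$. This is clear if $t$ is a normal word. If $t=r(u)f$, then
$u\in T_{n-2}$, so by induction $tg=r(ug)\,g^{-1}(f)\in\CR'$ for all $g\in\G$.
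Hence $r(t)=t(yx-xy)-t\tau\in\CR'$.

Thus $\CR=\CR'$, and the normal words give a basis of $\gr M(V)$. Since $x$ and
$y$ commute on $\gr M(V)$, the lemma follows.
\end{proof}

\begin{proposition}\label{datum}
Every quiver datum comes from an envelope, which is unique up to isomorphism.
\end{proposition}

\begin{proof}
Let $N$ be the kernel of $p:M(V)\to V$. In $M(V)$ we have $v\rho=-Jp(v)$ for all
$v$. So $(M(V),N)$ is an envelope, and it gives back the datum. If $(M',N')$ is
another such envelope, the $F$-linear map $T\to M'$ extending the identity of $W$
lifts $p$, and hence kills $\CR$. The induced map $M(V)\to M'$ is the identity on
$\gr$ and commutes with the projections to $V$. It is therefore an isomorphism of
envelopes.
\end{proof}

\subsection{From a framed module to an envelope}
Adjoin to $F$ a central variable $z$ of degree one, and form the graded algebra
$$A=F[z]/(yx-xy-\tau z^2),\qquad A/Az=\bB .$$

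\begin{definition}
A {\em tower with base $m$} is a graded $A$-module $Q=\bigoplus_{n\ge m}Q_n$
together with exact sequences
\begin{equation}\label{tower}
0\to W\otimes S_{n+1}\to Q_n\xrightarrow{\ z\ }Q_{n+1}\to0,\qquad n\ge m,
\end{equation}
whose left hand maps commute with $x$, $y$ and $\G$.
\end{definition}

If $(M,N)$ is an envelope, then $\bigoplus_{n\ge-2}M/M_n$ is a tower. Here
$x,y,\G$ act as in $M$, and $z$ acts by the projections. The relation of $A$
holds in degree $n\geq-2$ because $M\rho\subset M_0\subset M_{n+2}$. Likewise, if
$N$ is a framed module, then $\bigoplus_{n\ge m}N/N_n$ is a tower as soon as the
framing is bijective in all degrees greater than $m$.

\begin{lemma}\label{step}
Let $m\ge-1$. A tower $Q$ with base $m$ extends to a tower $Q^+=Q_{m-1}\oplus Q$
with base $m-1$ which has the following properties.

{\rm(1)} For any graded $A$-module $D$, every morphism $f:D_{\ge m}\to Q$ extends
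uniquely to a morphism $f^+:D_{\ge m-1}\to Q^+$.

{\rm(2)} If $D$ is a tower with base $m-1$ and $f$ is an isomorphism of towers,
then so is $f^+$.
\end{lemma}

\begin{proof}
Define
$$Q_{m-1}=\{(a,b,c)\in Q_m^{\oplus3}\;:\;az=cx,\quad bz=cy,\quad
bx-ay=c\tau z\},$$
and let $x,y,z$ send $(a,b,c)$ to $a,b,c$ respectively. To define the action of
$\G$, view a triple as the linear map $\varphi:L\oplus\C z\to Q_m$ with values
$a,b,c$ at $x,y,z$, and put $(\varphi g)(u)=\varphi(g(u))\,g$. This preserves the
three equations, because $\det g=1$ and $\tau$ is central in $\CG$. The equations
say precisely that the relations of $A$ hold on $Q_{m-1}$. So $Q^+$ is a graded
$A$-module.

We check (\ref{tower}) for $n=m-1$. The kernel of $z$ consists of the triples
$(a,b,0)$ with $a,b\in W\otimes S_{m+1}$ and $bx=ay$. By (\ref{koszul}), the map
$s\mapsto(sx,sy,0)$ identifies $W\otimes S_m$ with this kernel, compatibly with
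$x,y,\G$. To see that $z$ is onto, let $c\in Q_m$, and choose $a,b\in Q_m$ with
$az=cx$ and $bz=cy$. The error $e=bx-ay-c\tau z\in Q_{m+1}$ satisfies
$$ez=c\,(yx-xy-\tau z^2)=0,$$
so $e\in W\otimes S_{m+2}$. By (\ref{koszul}) we can write $e=b'x-a'y$ with
$a',b'\in W\otimes S_{m+1}\subset Q_m$. Then $(a-a',\,b-b',\,c)$ lies in
$Q_{m-1}$.

In (1), the only possible extension is $f^+(d)=(f(dx),f(dy),f(dz))$ for
$d\in D_{m-1}$, and this is a morphism. In (2), $f^+$ sends $s\in W\otimes S_m$
to $(sx,sy,0)$. So it respects the sequences (\ref{tower}), and it is bijective
by the five lemma.
\end{proof}

\begin{proposition}\label{hull}
Every framed module comes from an envelope, which is unique up to isomorphism.
\end{proposition}

\begin{proof}
Let $N$ be a framed module whose framing $\sigma$ is bijective in degrees greater
than $m\ge0$. Applying Lemma \ref{step} repeatedly, extend the tower
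$\bigoplus_{n\ge m}N/N_n$ to a tower $Q$ with base $-2$.

{\em The module $M$.} Since $S_{-1}=0$, the map $z:Q_{-2}\to Q_{-1}$ is
bijective. Use it to identify the two spaces, and call the result $M$. The maps
$x,y:Q_{-2}\to Q_{-1}$ make $M$ an $F$-module. For $n\ge-2$ let $M_n$ be the
kernel of the surjection $p_n=z^{n+2}:Q_{-2}\to Q_n$; thus $M_{-1}=0$. As $z$ is
central,
$$p_{n+1}(vu)=p_n(v)\,u\qquad(v\in M,\ u\in L).$$
Hence $M_nL\subset M_{n+1}$, and (\ref{tower}) gives $\gr M=W\otimes S$. Moreover
$$p_0(v\rho)=p_{-2}(v)\,(yx-xy-\tau z^2)=0,$$
so $M\rho\subset M_0$.

{\em The embedding of $N$.} Let $D$ be the graded $A$-module with $D_n=N$ for all
$n$, on which $z$ acts by the identity maps and $x,y,\G$ act as in $N$. By Lemma
\ref{step}(1), the projections $N\to N/N_n$, $n\ge m$, extend to a morphism
$D_{\ge-2}\to Q$. Its components in degrees $-2$ and $-1$ amount to an $F$-linear
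map $\iota:N\to M$, which induces isomorphisms $N/N_n\cong M/M_n$ for $n\ge m$.
In particular $M=\iota(N)+M_m=\bigcup M_n$.

We claim that $\iota(N_n)\subset M_n$, and that the class of $\iota(v)$ in
$\gr_nM$ is $\sigma(\bar v)$ whenever $v\in N_n$ has class $\bar v\in\gr_nN$.
This holds for $n>m$. Suppose it holds for $n+1\geq0$, and let $v\in N_n$.
Applied to $v$, the hypothesis gives $\iota(v)\in M_n$. Applied to $vx$, it shows
that the class $s\in W\otimes S_n$ of $\iota(v)$ satisfies $sx=\sigma(\bar v)x$.
So $s=\sigma(\bar v)$, and the claim follows. Thus $\gr\iota=\sigma$. Hence
$\iota$ is an embedding of finite codimension, and $(M,\iota(N))$ is an envelope
inducing the given filtration and framing.

{\em Uniqueness.} Let $(M',N)$ be another such envelope. Then $M'/M'_n=N/N_n$ for
$n\ge m$. By Lemma \ref{step}(2), this identification extends to an isomorphism
of towers $\bigoplus_{n\ge-2}M'/M'_n\to Q$. In degrees $-2$ and $-1$ we get an
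$F$-linear bijection $\psi:M'\to M$. The other degrees show that
$\psi(M'_n)=M_n$ and that $\gr\psi$ is the identity. Finally $\psi|_N=\iota$, by
the uniqueness in Lemma \ref{step}(1).
\end{proof}

\section{Proof of the Crawley-Boevey and Holland conjecture}

Now let $\tau$ be generic. We use this only through the fact that $B$ has no
nonzero finite dimensional left or right modules; see Lemma \ref{nofd}.

\subsection{From framed modules to projective modules}

\begin{proposition}\label{proj}
A framed module $N$ of type $(V,W)$ is finitely generated and projective, and
$[N]=[W]-\Delta[V]$.
\end{proposition}

\begin{proof}
Take the resolution of Lemma \ref{res}. The left $B$-module $\Ext^1_B(N,B)$ is the
cokernel of the filtered map $\Hom_B(P_0,B)\to\Hom_B(P_1,B)$. The associated
graded map has cokernel $\Ext^1_{\bB}(\gr N,\bB)$, which is finite dimensional.
So $\Ext^1_B(N,B)$ is finite dimensional, hence zero. Then $\Ext^1_B(N,P_1)=0$,
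the resolution splits, and $N$ is projective of class $[U_0]-[U_1]$.

The class $\sum_i(-1)^i[\Tor^S_i(G,\C)]\in K(\G)$ is additive in the finitely
generated graded $\bB$-module $G$. It equals $[U]$ for $G=U\otimes S$. By the
Koszul complex $G\to G\otimes L\to G$, it equals $\Delta[G]$ if $G$ is finite
dimensional. Evaluating it on $\gr N$, by means of the resolution and by means of
the framing, gives $[U_0]-[U_1]=[W]-\Delta[V]$.
\end{proof}

\subsection{Framing a projective module}

\begin{proposition}\label{exist}
A finitely generated projective $B$-module $N$ of rank one admits the structure
of a framed module with $\dim W=1$.
\end{proposition}

\begin{proof}
Embed $N$ in $B^{\oplus l}$ and give it the induced filtration. Then
$\gr N\subset\bB^{\oplus l}$ is finitely generated and torsion free over $S$. By
Lemma \ref{res}, its rank over $S$ is $\dim U_0-\dim U_1=\dim[N]=1$. Its double
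dual over $S$ is reflexive of rank one, hence free, since $S$ is factorial. Being
graded and $\G$-equivariant, the double dual equals $W\otimes S$, where $W$ is
its lowest component. Shift the filtration so that $W$ has degree zero. The
embedding $\gr N\to W\otimes S$ is bijective at the primes of height at most one,
so its cokernel is finite dimensional.
\end{proof}

\begin{proposition}\label{unique}
Let $N$ and $N'$ be framed modules with the same one dimensional $W$. If they are
isomorphic as $B$-modules, then they are isomorphic as framed modules.
\end{proposition}

\begin{proof}
Let $\phi:N\to N'$ be a $B$-linear bijection. Since $\gr N$ is finitely
generated, there is an integer $d$ with $\phi(N_n)\subset N'_{n+d}$ for all $n$.
There is a least such $d$, because $\phi\ne0$ and $N'_{-1}=0$. For this $d$ the
induced map $\gr N\to\gr N'$ of degree $d$ is nonzero. It is injective, since both
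modules are torsion free of rank one over $S$. Hence $\phi^{-1}(N'_{n+d})=N_n$,
and so $\gr_nN\cong\gr_{n+d}N'$ for all $n$. For large $n$ these spaces have
dimensions $n+1$ and $n+d+1$, so $d=0$.

Thus $\phi$ is a filtered isomorphism. On double duals, $\gr\phi$ induces an
automorphism of $W\otimes S$, that is, a nonzero scalar. Divide $\phi$ by this
scalar.
\end{proof}

\subsection{Proof of bijectivity}
Let $R,V,W$ be as in Theorem \ref{main}. Send a point of
$\FM(V\oplus\CG^{\oplus k},W)$ to the framed module given by Theorem
\ref{framed}, and forget the filtration and framing. By Propositions \ref{proj}
and \ref{classes}, the result is projective of class $R$.

The map so defined on $\bigsqcup_k\FM(V\oplus\CG^{\oplus k},W)$ is injective, by
Proposition \ref{unique} and Theorem \ref{framed}. To see that it is surjective,
let $N$ be finitely generated and projective of class $R$. By Proposition
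\ref{exist}, $N$ is a framed module of some type $(V',W')$. Proposition
\ref{proj} gives $R=[W']-\Delta[V']$, so
$(V',W')\cong(V\oplus\CG^{\oplus k},W)$ for some $k$ by Proposition
\ref{classes}. Hence $N$ lies in the image, by Theorem \ref{framed}. Theorem
\ref{main} is proved.\qed

\begin{remark}
This bijection is the one found in \cite{BGK}. Given any $F$-module $U$ with maps
$I,J$ satisfying (\ref{moment}), let $\CC(U,W)$ be the complex
$$U\gt B\xrightarrow{\ a\ }\bigl((U\otimes L)\oplus W\bigr)\gt B
\xrightarrow{\ b\ }U\gt B,$$
where, for $u\in U$, $l\in L$ and $w\in W$,
\begin{align*}
a(u\otimes1)&=(uy\otimes x-ux\otimes y+Ju)\otimes1+(u\otimes y)\otimes x
-(u\otimes x)\otimes y,\\
b((u\otimes l+w)\otimes1)&=(ul+Iw)\otimes1-u\otimes l .
\end{align*}
The module attached to a quiver datum in \cite{BGK} is the middle cohomology of
$\CC(V,W)$. The envelope gives an exact sequence
$0\to\CC(N,0)\to\CC(M,W)\to\CC(V,W)\to0$. The first complex is the Koszul
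resolution of $N$. The second is acyclic: filter it by $M_{n-2}$,
$(M_{n-1}\otimes L)\oplus W$ and $M_n$, for $n\ge0$, and apply (\ref{koszul}). So
the middle cohomology of $\CC(V,W)$ is $N$.
\end{remark}

\section{Torsion free sheaves on $\PP^2_\G$}

This section proves Corollary \ref{sheaves}. It is not needed for Theorem
\ref{main}, and $\tau$ is again arbitrary.

\subsection{The category of sheaves}
As $\gr B=\bB$, the algebra $A$ is the Rees algebra $\bigoplus_nB_n$, and $z$ is
a central non-zero-divisor with $A/Az=\bB$. So $A$ is noetherian, and finitely
generated graded modules have finite projective resolutions, on either side.

A {\em sheaf} on $\PP^2_\G$ is an object of $\qgr A$, the category of finitely
generated graded $A$-modules modulo finite dimensional ones. Write $\pi$ for the
quotient functor, and put $\CO=\pi A$, $H^p(E)=\Ext^p(\CO,E)$ and
$H^p_*(E)=\bigoplus_nH^p(E(n))$. Following \cite{BGK}, let
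$\mathcal{E}xt^p(E,\CO)$ be the sheaf of left modules
$\pi\bigl(\bigoplus_{n\ge0}\Ext^p(E,\CO(n))\bigr)$; for $p=0$ it is denoted by
$E^*$. The sheaf $E$ is {\em locally free} if $\mathcal{E}xt^p(E,\CO)=0$ for
$p>0$, and {\em torsion free} if it embeds in a locally free sheaf. A
{\em $W$-framing} of $E$ is an isomorphism of $\Coker(z:E(-1)\to E)$ with
$\CW=\pi(W\otimes S)$.

We use the following general facts from \cite[\S2 and Proposition 7.2]{AZ}. First,
$\pi H^0_*(E)\cong E$. Second, for a finitely generated graded module $D$ put
$h^p(D)=\varinjlim_m\Ext^p_A(A/A_{\ge m},D)$. Then the natural map
$D\to H^0_*(\pi D)$ has kernel $h^0(D)$ and cokernel $h^1(D)$, and
$H^p_*(\pi D)=h^{p+1}(D)$ for $p\ge1$.

Rees's lemma gives $\Ext^{p}_A(A_0,A)=\Ext^{p-1}_{\bB}(A_0,\bB)(1)$. By the Koszul
complex of $S$, this vanishes for $p\ne3$ and sits in degree $-3$ for $p=3$. So
$h^p(A)=0$ for $p\neq3$, and $h^3(A)$ sits in degrees at most $-3$. That is,
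\begin{equation}\label{coh}
H^0_*(\CO)=A,\qquad H^p_*(\CO)=0\ \ (p\ne0,2),\qquad
H^2(\CO(n))=0\ \ (n\ge-2).
\end{equation}
It follows that a finitely generated graded module $D$ of projective dimension at
most one satisfies
\begin{equation}\label{sat}
H^0_*(\pi D)=D,\qquad H^1(\pi D(n))=0\ \ (n\gg0).
\end{equation}
This applies to $W\otimes S=\Coker(z:W\gt A(-1)\to W\gt A)$, for which
(\ref{coh}) gives $H^1(\CW(n))=0$ for all $n\ge-1$.

\begin{lemma}\label{embed}
A sheaf is torsion free if and only if it embeds in $\pi P$ for some finitely
generated graded projective module $P$.
\end{lemma}

\begin{proof}
The argument is standard; compare \cite[\S2]{BGK}. By (\ref{coh}), $\pi P$ is
locally free, with dual $\pi\Hom_A(P,A)$. It remains to embed a locally free sheaf
$\CE$ in some $\pi P$. The long exact sequence shows that the kernel of an
epimorphism of locally free sheaves is locally free. Hence a finite resolution of
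$\CE$ by sheaves $\pi P_i$ dualises to an exact sequence
$0\to\CE^*\to(\pi P_0)^*\to\dots\to(\pi P_l)^*\to0$. For the same reason this
sequence stays exact when dualised again, so $\CE\cong\CE^{**}$. Now dualise an
epimorphism $\pi P'\to\CE^*$, with $P'$ a free left module of finite rank.
\end{proof}

\subsection{Proof of Corollary \ref{sheaves}}
The Rees construction $N\mapsto\tN=\bigoplus_nN_n$ identifies filtered
$B$-modules with graded $A$-modules that are bounded below and have no
$z$-torsion. One has $\tN/\tN z=\gr N$. So a framed module $N$ of type $(V,W)$
gives a $W$-framed sheaf $E=\pi\tN$. By Lemma \ref{res}, (\ref{sat}) applies to
$\tN$. Therefore $N$ and its framing are recovered by applying $H^0_*$ to
$E\to\CW$. In view of Theorem \ref{framed}, three things remain to be checked.

\medskip
{\em The sheaf $E$ is torsion free.} Let $C=\Ext^1_A(\tN,A)$. From
$0\to A(-1)\to A\to\bB\to0$ we get exact sequences of finite dimensional spaces
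$$\Hom_A(\tN,A)_d\to\Hom_{\bB}(\gr N,\bB)_d\to C_{d-1}\xrightarrow{\ z\ }C_d\to
\Ext^1_{\bB}(\gr N,\bB)_d .$$
By Lemma \ref{res}(2), the maps $C_{d-1}\to C_d$ are eventually surjective, hence
eventually bijective. So for $d\gg0$ every map $\gr N\to\bB(d)$ lifts to
$\tN\to A(d)$. Embed $\gr N\subset W\otimes S$ in $\bB^{\oplus l}$, multiply on
the left by $x^d$, and lift. The resulting map $\tN\to A(d)^{\oplus l}$ is
injective modulo $z$, hence injective.

\medskip
{\em One has $H^1(E(-1))\cong V$.} For $n\ge0$, the sequence
$0\to E(n-1)\to E(n)\to\CW(n)\to0$ gives an exact sequence of $\G$-modules
$$0\to\gr_nN\to W\otimes S_n\to H^1(E(n-1))\to H^1(E(n))\to0 .$$
Since $H^1(E(n))=0$ for $n\gg0$, we get
$H^1(E(-1))\cong(W\otimes S)/\gr N\cong V$.

\medskip
{\em Every $W$-framed torsion free sheaf $E$ arises in this way.} By Lemma
\ref{embed} and (\ref{coh}), $D=H^0_*(E)$ embeds in a finitely generated graded
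projective module. So $D$ is finitely generated and has no $z$-torsion. Thus
$D=\tN$ for a filtered $B$-module $N$, and $E=\pi\tN$. Applying $H^0_*$ to
$0\to E(-1)\to E\to\CW\to0$ gives an embedding $\gr N\hookrightarrow W\otimes S$.
The functor $\pi$ takes it to the given framing of $E$, which is an isomorphism,
so its cokernel is finite dimensional.\qed

\section{Appendix: Two computations with characters}

Both results of this section are known. We include proofs to keep the argument
self-contained.

\begin{proof}[Proof of Proposition \ref{classes}]
The number $\Delta(g)=2-\tr g$ is zero for $g=1$ and positive otherwise. For
existence we adapt the usual procedure that moves a weight into the dominant
chamber. For $\alpha\in K(\G)$ put
$$q(\alpha)=\frac1{|\G|}\sum_{g\ne1}\frac{|\alpha(g)|^2}{\Delta(g)}\ \ge0 .$$
Suppose that $\dim\alpha=1$ and that $\langle\alpha,\chi\rangle\le-1$ for some
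irreducible character $\chi$. Then $\alpha+\Delta\chi$ again has dimension one.
Since $\langle\Delta\chi,\chi\rangle\le2$,
$$q(\alpha+\Delta\chi)-q(\alpha)=2\langle\alpha,\chi\rangle-\frac{2\chi(1)}{|\G|}
+\langle\Delta\chi,\chi\rangle\le-\frac2{|\G|}.$$
Starting from $\alpha=R$, only finitely many such steps are possible. We end at a
class $R+\Delta[V]$ of dimension one with no negative multiplicities, where $[V]$
is the sum of the characters used. This class is $[W]$ for a one dimensional
module $W$. As $\Delta[\CG]=0$, we may remove copies of $\CG$ from $V$, or add
them, without changing $\Delta[V]$. Remove as many as possible.

Now let $R=[W']-\Delta[V']$, so that $\dim W'=1$. Since
$\det(V'\otimes L)=(\det V')^{\otimes2}$, we have $W'\cong\det R\cong W$. Then
$[V']-[V]$ vanishes at all $g\ne1$. So it equals $k[\CG]$, where the integer $k$
is the multiplicity of $\triv$ in it. Finally $k\ge0$, because $V$ contains no
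copy of $\CG$.
\end{proof}

The next lemma is from \cite[\S7]{CBH}. The complex in its proof is the one used
in \cite{CB}.

\begin{lemma}\label{nofd}
If $\tau$ is generic, then $B$ has no nonzero finite dimensional left or right
modules.
\end{lemma}

\begin{proof}
By duality it suffices to exclude a finite dimensional simple right module $V$.
Let $X,Y$ be the operators of $x,y$ on $V$, so that $\tau$ acts as $[X,Y]$ and has
trace zero. Write elements of $\Hom_\G(V\otimes L,V)$ as pairs of operators, and
consider
$$\End_\G V\xrightarrow{\ f\mapsto([f,X],[f,Y])\ }\Hom_\G(V\otimes L,V)
\xrightarrow{\ (a,b)\mapsto[a,Y]+[X,b]\ }\End_\G V .$$
The composite is $f\mapsto[f,\tau]=0$. The two maps are adjoint with respect to
the nondegenerate forms $\tr(ff')$ and $\tr(ab'-ba')$. By Schur's lemma, both have
rank $\dim\End_\G V-1$. Therefore
$2(\dim\End_\G V-1)\le\dim\Hom_\G(V\otimes L,V)$, that is,
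$\langle\Delta[V],[V]\rangle\le2$. So $[V]$ is a root that vanishes on $\tau$, a
contradiction.
\end{proof}

\end{document}
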